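\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title[The Schwarz lemma for the tetrablock]
{A short proof of the Schwarz lemma for the tetrablock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C80, 32F45}
\keywords{Tetrablock, Schwarz lemma, interpolation, singular value decomposition}

\begin{abstract}
We give a short, self-contained proof of the Schwarz lemma of Abouhajar,
White and Young for the tetrablock. The interpolating function is obtained
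by varying the smaller singular value of a $2\times 2$ contraction. The
construction succeeds because the two diagonal entries of a $2\times 2$
unitary matrix have the same modulus.
\end{abstract}
\maketitle

\section{Introduction} \label{intro}

This paper concerns two-point interpolation from the open unit disc $\D$
into a domain $\E\subset\C^3$ which Abouhajar, White and Young \cite{AWY}
introduced for the study of $\mu$-synthesis. We prove their main theorem
using only the classical Schwarz lemma, the maximum principle, M\"obius
transformations and the singular value decomposition.

\begin{Definition} \label{defE}
A point $x\in\C^3$ belongs to the {\em tetrablock} $\E$ if the polynomial
\[
1-x_1z-x_2w+x_3zw
\]
has no zero with $|z|\le 1$ and $|w|\le 1$.
\end{Definition}

Observe that $\E$ and its closure $\bar\E$ are unchanged by the interchange
of $x_1$ and $x_2$. For $A=[a_{ij}]\in\C^{2\times 2}$, and for
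$(a,b,p)\in\C^3$ with $|b|<1$, put
\[
\pi(A)=(a_{11},a_{22},\det A), \qquad
D(a,b,p)=\frac{|a-\bar bp|+|ab-p|}{1-|b|^2}.
\]
The result to be proved is \cite[Theorem 1.2]{AWY}.

\begin{Theorem} \label{main}
For $x=(a,b,p)\in\E$ and $0<|\la_0|<1$, each of the five statements below
implies all the others.
\begin{enumerate}
\item[\rm(1)] Some analytic map $\ph:\D\to\bar\E$ satisfies
$\ph(0)=(0,0,0)$ and $\ph(\la_0)=x$.
\item[\rm(1$'$)] Some analytic map $\ph:\D\to\E$ satisfies
$\ph(0)=(0,0,0)$ and $\ph(\la_0)=x$.
\item[\rm(2)] $\max\{D(a,b,p),\,D(b,a,p)\}\le|\la_0|$.
\item[\rm(3)] Either $|b|\le|a|$ and $D(a,b,p)\le|\la_0|$, or
$|a|\le|b|$ and $D(b,a,p)\le|\la_0|$.
\item[\rm(4)] Some Schur function $F:\D\to\C^{2\times 2}$ satisfies
\[
F(0)=\begin{bmatrix}0&*\\0&0\end{bmatrix}
\quad\mbox{and}\quad \pi(F(\la_0))=x.
\]
\end{enumerate}
\end{Theorem}

Here a {\em Schur function} is an analytic function on $\D$ whose values
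are contractions, that is, matrices of operator norm at most $1$.

The substance of the theorem is the implication (3)$\Rightarrow$(4). The
proof in \cite{AWY} rests on a list of characterizations of $\bar\E$. It
reduces the problem, by a matricial M\"obius transformation, to the sign of
a determinant, finds that sign by a long calculation, and reaches the case
of equality in (3) by Montel's theorem. Later work has built on the result.
Edigarian and Zwonek \cite{EZ} use it to determine all complex geodesics of
$\E$ through the origin, and Pal and Roy \cite{PR} use it to obtain further
equivalent conditions. The equality of the Carath\'eodory distance and the
Lempert function on the whole of $\E$ was proved in \cite{EKZ}, and has
recently been derived from Lempert's theorem by an exhaustion argument
\cite{Ed}. The case $a=b$ corresponds to the Schwarz lemma for the
symmetrised bidisc \cite{AY}, of which there is an elementary proof in
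\cite{HS}.

We retain from \cite{AWY} the proof of necessity and the device of seeking
$F$ as a Schur function multiplied by $\diag(\la,1)$. The idea of varying
one singular value is also present there: it is suggested for the extremal
case in the last remark of Section 3, without details, and is carried out
for one numerical example in Section 4. Discs of the resulting form appear
in \cite[Theorem 2]{EZ} and in \cite{EKZ}. What we add is Lemma \ref{key},
which says that along such a disc the {\em ratio of the diagonal entries}
can be used as the coordinate. This solves the interpolation problem
without calculation, whether or not the data are extremal.

Section \ref{prelim} proves the few facts about $\E$ and $D$ that we need,
and Section \ref{schwarz} contains Lemma \ref{key} and the proof of Theorem
\ref{main}. No result from the papers cited above is assumed.

The unit circle is denoted by $\T$, the closed unit disc by $\Delta$, and
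the entries of a matrix or matrix function $G$ by $G_{ij}$.

\section{The tetrablock and $2\times 2$ contractions} \label{prelim}

The statements in this section are contained in \cite[Section 2]{AWY}; we
give direct proofs. As in that paper, let
\[
\Psi(w,x)=\frac{x_1-x_3w}{1-x_2w}.
\]

\begin{Lemma} \label{bound}
If $x\in\E$ then $|x_1|<1$ and $|x_2|<1$. If $x\in\bar\E$ and $w\in\D$ then
$x_2w\ne1$ and $|\Psi(w,x)|\le1$.
\end{Lemma}

\begin{proof}
For $x\in\E$ and $w\in\Delta$ the function
$z\mapsto(1-x_2w)-z(x_1-x_3w)$ has no zero in $\Delta$, and so
$|x_1-x_3w|<|1-x_2w|$. The choice $w=0$ gives $|x_1|<1$, and by symmetry
$|x_2|<1$. The second assertion follows on passing to the closure.
\end{proof}

For $x=(a,b,p)\in\C^3$ with $|b|<1$ put
\begin{equation} \label{cr}
c=\frac{a-\bar bp}{1-|b|^2},\qquad r=\frac{ab-p}{1-|b|^2}.
\end{equation}
Then $a=c-r\bar b$ and $p=cb-r$, so that
\[
\Psi(w,x)=c+r\,\frac{w-\bar b}{1-bw}.
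\]
The last fraction maps $\D$ onto $\D$. Hence
\begin{equation} \label{sup}
\sup_{w\in\D}|\Psi(w,x)|=|c|+|r|=D(a,b,p).
\end{equation}

\begin{Lemma} \label{lift}
If $|b|<1$ and $D(a,b,p)\le1$ then $(a,b,p)=\pi(Z)$ for some $2\times2$
contraction $Z$.
\end{Lemma}

\begin{proof}
With $c,r$ as in \eqref{cr}, choose $\gamma,\rho$ such that $\gamma^2=c$
and $\rho^2=r$. Let $d=\sqrt{1-|b|^2}$ and
\[
Z=\begin{bmatrix}\gamma&\rho&0\\0&0&1\end{bmatrix}
\begin{bmatrix}1&0&0\\0&-\bar b&d\\0&d&b\end{bmatrix}
\begin{bmatrix}\gamma&0\\\rho&0\\0&1\end{bmatrix}
=\begin{bmatrix}a&\rho d\\\rho d&b\end{bmatrix}.
\]
The middle factor is unitary, and the outer factors are contractions
because $|\gamma|^2+|\rho|^2=|c|+|r|\le1$. Thus $\|Z\|\le1$, while
$\det Z=ab-rd^2=p$.
\end{proof}

\section{Proof of the Schwarz lemma} \label{schwarz}

The following lemma supplies the interpolating function.

\begin{Lemma} \label{key}
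Let $Z$ be a $2\times2$ contraction such that $|Z_{22}|<|Z_{11}|$. There is
a $2\times 2$ Schur function $G$ such that
\[
G(Z_{22}/Z_{11})=Z \quad\mbox{and}\quad
G_{22}(\zeta)=\zeta\,G_{11}(\zeta)\ \mbox{ for all }\zeta\in\D.
\]
\end{Lemma}

\begin{proof}
By the singular value decomposition there are unitary matrices $U,V$ and a
number $s\in[0,1]$ such that $Z=H(s)$, where
\begin{equation} \label{defH}
H(t)=\|Z\|\,U\begin{bmatrix}1&0\\0&t\end{bmatrix}V .
\end{equation}
The diagonal entries of a $2\times2$ unitary matrix $W$ have equal moduli,
since $|W_{11}|^2=1-|W_{12}|^2=|W_{22}|^2$. For $t\in\T$ the matrix $H(t)$
is a multiple of a unitary, and so
\[
|H_{22}|=|H_{11}|\ \mbox{ on }\T, \qquad\mbox{whereas}\qquad
|H_{22}(s)|<|H_{11}(s)|.
\]
It follows that $s\in\D$, and that $H_{11}$ and $H_{22}$, which are
polynomials of degree at most one, are not proportional. Thus
$m=H_{22}/H_{11}$ is a M\"obius transformation. It preserves $\T$ and sends
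$s\in\D$ to $Z_{22}/Z_{11}\in\D$, and is therefore an automorphism of $\D$.
Take $G=H\circ m^{-1}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
The implications (1$'$)$\Rightarrow$(1) and (2)$\Rightarrow$(3) are
immediate, so three remain.

\smallskip\noindent
(1)$\Rightarrow$(2) Fix $w\in\D$. By Lemma \ref{bound} the function
$\Psi(w,\ph(\cdot))$ is analytic on $\D$ and bounded by $1$. It vanishes at
$0$, so the Schwarz lemma gives $|\Psi(w,x)|\le|\la_0|$. By \eqref{sup},
$D(a,b,p)\le|\la_0|$. The same argument for $(\ph_2,\ph_1,\ph_3)$ gives
$D(b,a,p)\le|\la_0|$.

\smallskip\noindent
(3)$\Rightarrow$(4) Interchanging the diagonal entries of a $2\times2$
matrix preserves its determinant and its norm, for it amounts to
transposing and then conjugating by a permutation matrix. We may therefore
suppose that $|b|\le|a|$ and $D(a,b,p)\le|\la_0|$. Then
$D(a/\la_0,b,p/\la_0)=D(a,b,p)/|\la_0|\le1$, and Lemma \ref{lift} provides
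a contraction $Z$ with
\[
\pi(Z)=(a/\la_0,\,b,\,p/\la_0).
\]
If $b=0$, let $F(\la)=Z\diag(\la,1)$. Otherwise
$Z_{22}/Z_{11}=\la_0b/a\in\D$; take $G$ from Lemma \ref{key} and let
\[
F(\la)=G(\la b/a)\diag(\la,1).
\]
Since $|b/a|\le 1$, this is a Schur function. In both cases the first
column of $F(0)$ is zero, $F_{22}(0)=0$, and
$\pi(F(\la_0))=\pi(Z\diag(\la_0,1))=x$.

\smallskip\noindent
(4)$\Rightarrow$(1$'$) The map $\ph=\pi\circ F$ takes the required values
at $0$ and $\la_0$. Suppose that $\ph(\la)\notin\E$ for some $\la\in\D$.
Then for some $X=\diag(z,w)$ with $z,w\in\Delta$ we have
\[
\det(1-F(\la)X)=1-\ph_1(\la)z-\ph_2(\la)w+\ph_3(\la)zw=0,
\]
and so $F(\la)Xv=v$ for some unit vector $v\in\C^2$. The analytic function
$h=\langle F(\cdot)Xv,v\rangle$ satisfies $|h|\le1$ and $h(\la)=1$, whence
$h\equiv1$ by the maximum principle. But
$|h(0)|=|F_{12}(0)\,w\,v_2\bar v_1|\le\frac12$, a contradiction.
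\hfill$\Box$

\medskip
For $0<|b|\le|a|$ and $D(a,b,p)\le|\la_0|$ the construction can be
summarised as follows.

\begin{center}\bf Algorithm\end{center}
\begin{enumerate}
\item[1.] Form the contraction
$Z=\begin{bmatrix}a/\la_0&\xi\\\xi&b\end{bmatrix}$, where
$\xi^2=(ab-p)/\la_0$.
\item[2.] From a singular value decomposition of $Z$, form $H$ as in
\eqref{defH}.
\item[3.] Solve the linear equation $aH_{22}(t)=\la bH_{11}(t)$ for
$t=t(\la)$.
\item[4.] Put $\ph(\la)=\big(\la H_{11}(t),\,H_{22}(t),\,\la\det H(t)\big)$.
\end{enumerate}

\begin{Remark} \rm
Consider the extremal data $x=(\frac12,\frac14,\frac12)$, $\la_0=-\frac45$
of \cite[Section 4]{AWY}. Here $Z$ is real and symmetric, with eigenvalues
$-1$ and $\frac58$, and
\[
H_{11}(t)=\frac{3t-10}{13},\qquad H_{22}(t)=\frac{10t-3}{13},\qquad
\det H(t)=-t.
\]
Step 3 gives $t=(6-10\la)/(20-3\la)$, and hence
\[
\ph(\la)=\frac{\la}{3\la-20}\,(14,\ 7,\ 6-10\la).
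\]
\end{Remark}

\begin{thebibliography}{9}

\bibitem{AWY} A. A. Abouhajar, M. C. White and N. J. Young, A Schwarz lemma
for a domain related to $\mu$-synthesis, {\em J. Geom. Anal.} {\bf 17}
(2007) 717--750; arXiv:0708.0637.

\bibitem{AY} J. Agler and N. J. Young, A Schwarz lemma for the symmetrized
bidisc, {\em Bull. London Math. Soc.} {\bf 33} (2001) 175--186.

\bibitem{Ed} A. Edigarian, Pentablock and hexablock are Lempert domains,
arXiv:2611.39953.

\bibitem{EKZ} A. Edigarian, \L. Kosi\'nski and W. Zwonek, The Lempert
theorem and the tetrablock, {\em J. Geom. Anal.} {\bf 23} (2013)
1818--1831; arXiv:1006.4883.

\bibitem{EZ} A. Edigarian and W. Zwonek, Schwarz lemma for the tetrablock,
{\em Bull. London Math. Soc.} {\bf 41} (2009) 506--514; arXiv:0803.2058.

\bibitem{HS} H. Hamada and H. Segawa, An elementary proof of a Schwarz
lemma for the symmetrized bidisc, {\em Demonstratio Math.} {\bf 36} (2003),
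no.~2.

\bibitem{PR} S. Pal and S. Roy, A generalized Schwarz lemma for two domains
related to $\mu$-synthesis, arXiv:1708.00788.

\end{thebibliography}

\end{document}
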